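\documentclass{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\fa{\mathfrak a}
\def\fm{\mathfrak m}

\begin{document}

\title{A Computation of least degrees on the punctured cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper takes up a problem of L.~Sauermann and Y.~Wigderson about polynomials
in $K[x_1,\dots,x_n]$, where $K$ is a field of characteristic zero. For
$0\le\ell<k$, let $d(n,k,\ell)$ be the least degree of a polynomial which vanishes
to order at least $k$ at every nonzero point of $\{0,1\}^n$, and to order exactly
$\ell$ at the origin. N.~Alon and Z.~F\"uredi proved that $d(n,1,0)=n$, see
\cite{AF}. Sauermann and Wigderson proved that $d(n,k,k-1)=n+2k-2$, and that
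$d(n,k,\ell)=n+2k-3$ for $\ell\le k-2$ provided $n\ge 2k-3$, see \cite{SW}. They
left open the case where $n$ is small compared with $k$. We give an explicit lower
bound for $d(n,k,\ell)$ which is valid for all values of the parameters, and prove
that it is the exact answer whenever
$$
k-\ell\le\binom{n+1}{2}+2 \qquad\text{or}\qquad \ell\ge\binom{k-\ell-1}{2}.
$$
In particular $d(n,k,\ell)=n+2k-4$ for $n+2\le k-\ell\le\binom{n+1}{2}+2$, and
$d(n,k,0)$ is determined as soon as $n\ge\sqrt{2k}$. We then turn to the case
$\ell=0$ with $n$ fixed, and show that $d(n,k,0)/k$ tends to a limit in the interval
$[2-2^{1-n},2)$, and that $d(3,k,0)=\lceil 9k/5\rceil$ for all $k\ge2$.

\medskip

This is not a complete solution. Outside the two ranges above we obtain only bounds,
apart from the formula for $d(3,k,0)$, and that formula shows that our lower bound
is not always attained. We claim no novelty for the values $n+2k-2$ and $n+2k-3$,
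which we recover along the way. The new content begins at $k-\ell=n+2$.

\medskip

The problem is related to that of covering each nonzero vertex of the cube $k$ times
by hyperplanes which miss the origin. At least $d(n,k,0)$ hyperplanes are needed,
and the punctured Nullstellensatz of S.~Ball and O.~Serra gives
$d(n,k,0)\ge n+k-1$, see \cite{BS}. For fixed $n$, A.~Clifton and H.~Huang showed
that the least number of hyperplanes is asymptotic to $(1+\frac12+\dots+\frac1n)k$,
see \cite{CH}. Our results show that for arbitrary polynomials the corresponding
constant is less than $2$ in every dimension. Expansion in powers of $x_i(x_i-1)$,
and the role of the Catalan numbers, which appear below as the coefficients of a
square root, come from \cite{SW}. We use these to turn the problem into one about an
ascending chain of ideals produced by a derivation. Similar chains are studied by
D.~Novikov and S.~Yakovenko in \cite{NY}, and Lemma~\ref{det} is a form of the
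classical Wronskian argument.

\section{Definitions}

Throughout, $n\ge1$ and $K$ has characteristic zero. The order of a polynomial at a
point is the largest $k$ such that the polynomial lies in the $k\,$th power of the
maximal ideal of the point. The letter $T$ stands for a subset of
$[n]=\{1,\dots,n\}$, and a symbol with subscript $T$, such as $X_T$ or $w_T$, is the
product of the corresponding symbols over $i\in T$, unless it is defined otherwise.

\begin{defn}
For an integer $\delta\ge0$, let $\Lambda_\delta$ be the set of pairs $(T,j)$ with
$T\subseteq[n]$, $j\ge0$ and $|T|+2j<\delta$, and let $N_\delta=|\Lambda_\delta|$.
The sequence $N_\delta$ is strictly increasing, and begins with
$$
N_0=0,\qquad N_1=1,\qquad N_2=n+1,\qquad N_3=\binom{n+1}{2}+2.
$$
For a real number $r\ge0$, let $\delta(r)$ be the largest $\delta$ with
$N_\delta\le r$.
\end{defn}

Let $S=K[y_1,\dots,y_n]$ with its standard grading, let $\fm=(y_1,\dots,y_n)$, and
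set $w_i=(1+y_i)^{1/2}\in K[[y_1,\dots,y_n]]$. We write $[g]_m$ for the homogeneous
component of degree $m$ of a power series $g$, which is zero when $m<0$. The
coefficients of $[w_T]_m$ are products of the binomial coefficients
$\binom{1/2}{a}$, and none of these binomial coefficients is zero.

\begin{defn}
Fix $\delta$. Let $F$ be the graded free $S$--module with a basis indexed by
$\Lambda_\delta$, where the basis element $(T,j)$ has degree $j$. For $m\ge0$ let
$c_m\in F$ be the element whose $(T,j)$ entry is $[w_T]_{m-j}$. It is homogeneous of
degree $m$. We set
$$
M_r=Sc_0+\dots+Sc_{r-1}\qquad\text{and}\qquad \fa_r=\{h\in S : hc_r\in M_r\},
$$
with $M_0=0$. Each $\fa_r$ is a homogeneous ideal of $S$. We write $\fa_r(\delta)$
when $\delta$ needs to be specified.
\end{defn}

\section{Preliminary computations}

The first lemma expresses $d(n,k,\ell)$ in terms of the ideals $\fa_r$, and the other
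two give the properties of these ideals that we need.

\begin{lem}
Let $r=k-\ell-1$ and $\delta\ge0$. Then $d(n,k,\ell)\le n+2k-2-\delta$ if and only
if $\fa_r(\delta)$ contains a nonzero form of degree $\ell$.
\label{translate}
\end{lem}

\begin{proof}
In the coordinates $X_i=1-2x_i$ the cube is $\{1,-1\}^n$, and the origin becomes
$\mathbf 1=(1,\dots,1)$. Identify $y_i$ with $X_i^2-1$. Every polynomial has a
unique expression $P=\sum_T p_T X_T$ with coefficients $p_T\in S$. Since the
polynomials $y^\alpha X_T$ have distinct monomials as their top degree forms,
$$
\deg P=\max_T\,(2\deg p_T+|T|).
$$
At a vertex $\epsilon$ of the cube, the $y_i$ are local coordinates and
$X_i=\epsilon_iw_i$. The expansion of $P$ at $\epsilon$ is therefore
$P_\epsilon=\sum_T\epsilon_T\,p_Tw_T$, and inverting these relations gives
$$
2^np_Tw_T=\sum_\epsilon\epsilon_TP_\epsilon .
$$
It follows that $P_\epsilon\equiv0 \bmod \fm^k$ for all $\epsilon\ne\mathbf 1$ if and
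only if the series $p_Tw_T$ are all congruent modulo $\fm^k$ to a single series $g$,
and then $P_{\mathbf 1}\equiv2^ng$. Writing $g=hw_{[n]}$, the condition becomes
$$
p_{[n]\setminus T}\equiv hw_T \mod \fm^k\qquad\text{for all } T,
$$
and $P$ has order $\ell$ at $\mathbf 1$ exactly when $h$ has order $\ell$.

For a given $h$, the degree of $P$ is least when each $p_{[n]\setminus T}$ is the sum
of the components of $hw_T$ of degree less than $k$. A nonzero component of degree
$k-1-j$ contributes terms of degree $n+2k-2-(|T|+2j)$ to $P$. Hence
$\deg P\le n+2k-2-\delta$ if and only if
$$
[hw_T]_{k-1-j}=0\qquad\text{for all }(T,j)\in\Lambda_\delta .
$$
If $h$ has order $\ell$ then, since $k-1=\ell+r$, these equations say that
$$
[h]_\ell\,c_r+[h]_{\ell+1}\,c_{r-1}+\dots+[h]_{\ell+r}\,c_0=0 .
$$
As $c_m$ is homogeneous of degree $m$, such a relation with $[h]_\ell\neq0$ exists
if and only if $\fa_r$ contains a nonzero form of degree $\ell$.
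\end{proof}

Taking $\delta=0$, for which $F=0$ and $\fa_r=S$, we see that
$d(n,k,\ell)\le n+2k-2$.

\begin{lem}
For every $\delta$ and $r$ we have $\fa_r\subseteq\fa_{r+1}$.
\label{chain}
\end{lem}

\begin{proof}
Let $W_T=\prod_{i\in T}(1+y_it)^{1/2}\in S[[t]]$. The series
$v=\sum_{m\ge0}c_mt^m$ has $(T,j)$ entry $t^jW_T$. Let $\xi$ be the derivation
$\sum_iy_i^2\,\partial/\partial y_i$ of $S$, and let
$\sigma_T=\frac12\sum_{i\in T}y_i$. Then
$$
\frac{\partial W_T}{\partial t}+\xi(W_T)
=\frac12\sum_{i\in T}\frac{y_i+y_i^2t}{1+y_it}\,W_T=\sigma_TW_T .
$$
Define a $K$--linear map $\nabla:F\to F$ by
$$
(\nabla f)_{T,j}=\sigma_Tf_{T,j}-\xi(f_{T,j})+jf_{T,j-1},
$$
where the last term is omitted if $j=0$. The identity for $W_T$ shows that
$\partial v/\partial t=\nabla v$, that is,
$$
\nabla c_m=(m+1)c_{m+1}.
$$
We also have $\nabla(hf)=h\nabla f-\xi(h)f$ for $h\in S$, and so
$\nabla M_r\subseteq M_{r+1}$. If now $hc_r\in M_r$, then
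$$
(r+1)hc_{r+1}=\nabla(hc_r)+\xi(h)c_r\in M_{r+1},
$$
and $r+1$ is invertible in $K$.
\end{proof}

\begin{lem}
Let $\delta\ge1$ and $N=N_\delta$. The determinant $D$ of the matrix with columns
$c_0,\dots,c_{N-1}$ is a nonzero form of degree at most $\binom N2$. We have
$\fa_r=0$ for $r<N$, and $D\in\fa_r$ for $r\ge N$.
\label{det}
\end{lem}

\begin{proof}
Let $L$ be the fraction field of $S$. Suppose that $\fa_r\neq0$ for some $r<N$. By
Lemma~\ref{chain}, $\fa_m\neq0$ for all $m\ge r$, so by induction every $c_m$ lies in
the $L$--span of $c_0,\dots,c_{r-1}$. This span is a proper subspace of $L^N$. Hence
there are elements $\lambda_{T,j}\in L$, not all zero, such that
$$
\sum_{(T,j)\in\Lambda_\delta}\lambda_{T,j}\,t^jW_T=0\qquad\text{in } L[[t]].
$$
But the elements $1+y_it$ are pairwise nonassociate primes of $L[t]$. Their square
roots therefore generate an extension of $L(t)$ of degree $2^n$, and the $W_T$ form a
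basis of it. This forces all $\lambda_{T,j}$ to be zero, a contradiction.

Thus $\fa_r=0$ for $r<N$, which means that $c_0,\dots,c_{N-1}$ are linearly
independent and $D\neq0$. The entry in row $(T,j)$ and column $m$ has degree $m-j$,
so $D$ is a form of degree $\binom N2-\sum_{(T,j)}j$. Cramer's rule gives
$D\in\fa_N$, and Lemma~\ref{chain} gives $D\in\fa_r$ for all $r\ge N$.
\end{proof}

\section{Least degrees}

Our main result is the following.

\begin{thm}
Let $0\le\ell<k$ and $r=k-\ell-1$. Then
$$
d(n,k,\ell)\ge n+2k-2-\delta(r).
$$
Equality holds if $k-\ell\le\binom{n+1}{2}+2$, and also if $\ell\ge\binom r2$.
Furthermore, if $\ell\ge nr$, then
$$
d(n,k,\ell)\le n+2k-2-\delta(\theta r),\qquad\text{where }\
\theta=1-\frac{(n-1)r}{2(\ell+1)}>\frac12 .
$$
\label{main}
\end{thm}

Write $d(n,k,\ell)=n+2k-2-\delta$, where $\delta\ge0$. By Lemma~\ref{translate} the
ideal $\fa_r(\delta)$ is nonzero, so Lemma~\ref{det} gives $r\ge N_\delta$. (For
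$\delta=0$ there is nothing to check.) This is the lower bound.

\medskip

For the upper bounds, note that an ideal which contains a nonzero form of degree at
most $\ell$ contains one of degree exactly $\ell$. By Lemma~\ref{translate}, it is
then enough to find a nonzero form of degree at most $\ell$ in the appropriate ideal
$\fa_r(\delta)$, and we may assume that $\delta\ge1$.

If $\ell\ge\binom r2$, take $\delta=\delta(r)$. Since $N_\delta\le r$, the
determinant $D$ of Lemma~\ref{det} lies in $\fa_r$ and has degree at most
$\binom r2$, as required.

If $k-\ell\le\binom{n+1}{2}+2$, then $r<N_3$ and so $\delta(r)\le2$. In view of
Lemma~\ref{chain}, equality for every $\ell$ is a consequence of the next lemma.

\begin{lem}
We have $\fa_1(1)=S$ and $\fa_{n+1}(2)=S$.
\label{unit}
\end{lem}

\begin{proof}
For $\delta=1$ the only index is $(\emptyset,0)$, and $c_1=0$. For $\delta=2$ the
indices are $(\emptyset,0)$ and $(\{i\},0)$ for $1\le i\le n$, and for $m\ge1$ we
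have
$$
c_m=\binom{1/2}{m}\,(0,\ y_1^m,\ \dots,\ y_n^m).
$$
Write $z(z-y_1)\dotsm(z-y_n)=\sum_{m=1}^{n+1}b_mz^m$ with $b_m\in S$. This
polynomial vanishes at each $z=y_i$, and so
$$
\sum_{m=1}^{n+1}\binom{1/2}{m}^{-1}b_m\,c_m=0 .
$$
Since $b_{n+1}=1$, we get $c_{n+1}\in M_{n+1}$.
\end{proof}

The last assertion of the theorem follows by applying the next lemma with
$\delta=\delta(\theta r)$.

\begin{lem}
Suppose that $\ell\ge nr$ and $1\le N_\delta\le\theta r$. Then $\fa_r(\delta)$
contains a nonzero form of degree at most $\ell$.
\label{count}
\end{lem}

\begin{proof}
For $0\le m\le r$ we have $m\le\ell$, and
$$
\frac{\dim S_{\ell-m}}{\dim S_\ell}
=\prod_{i=1}^{n-1}\Bigl(1-\frac{m}{\ell+i}\Bigr)\ge1-\frac{(n-1)m}{\ell+1}.
$$
Summing over $m$, we obtain
$$
\sum_{m=0}^r\dim S_{\ell-m}\ge(r+1)\,\theta\dim S_\ell
>N_\delta\dim S_\ell\ge\dim F_\ell .
$$
Hence there is a relation $\sum_{m=0}^rg_mc_m=0$ with $g_m\in S_{\ell-m}$ not all
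zero. If $m$ is the largest index with $g_m\ne0$, then $g_m\in\fa_m\subseteq\fa_r$.
\end{proof}

Theorem~\ref{main} is now proved. Its first three cases read
$$
d(n,k,\ell)=
\begin{cases}
n+2k-2 & \text{if } k-\ell=1,\\
n+2k-3 & \text{if } 2\le k-\ell\le n+1,\\
n+2k-4 & \text{if } n+2\le k-\ell\le\binom{n+1}{2}+2.
\end{cases}
$$

\medskip

When $\ell\ge nr$ and $\delta(r)\le n/4$, the upper and lower bounds of the theorem
differ by at most one. Indeed, for $0\le s<\gamma\le n/4$ we have
$\binom ns\le3^{s-\gamma}\binom n\gamma$, so that
$$
N_\gamma\le\binom n\gamma\sum_{i\ge1}i\,3^{-i}<\binom n\gamma
\le N_{\gamma+1}-N_\gamma .
$$
If $\delta(r)\ge1$, taking $\gamma=\delta(r)-1$ gives $N_\gamma\le r/2\le\theta r$.

\section{Nonvanishing at the origin}

We now fix $n$ and take $\ell=0$. Multiplying polynomials shows that
$$
d(n,k+k',0)\le d(n,k,0)+d(n,k',0).
$$
Consequently $d(n,k,0)/k$ converges to its infimum, which we call $\rho_n$.

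\begin{thm}
For every $n$ we have $2-2^{1-n}\le\rho_n<2$.
\label{slope}
\end{thm}

\begin{proof}
For $\delta\ge n$, a set $T$ occurs in $\lceil(\delta-|T|)/2\rceil$ elements of
$\Lambda_\delta$, and $\delta-|T|$ is odd for exactly half of all the sets $T$. Thus
$$
N_\delta=2^{n-2}(2\delta-n+1).
$$
It follows that $\delta(r)/r$ tends to $2^{1-n}$, and Theorem~\ref{main} gives the
lower bound.

For the upper bound take $\delta=n$. The module $F$ is Noetherian, so $M_r=M_{r+1}$
for some $r$, and then $\fa_r=S$. With $k=r+1$, Lemma~\ref{translate} gives
$d(n,k,0)\le2k-2$. Hence $\rho_n<2$.
\end{proof}

In dimension three we can find the least degree for every $k$.

\begin{thm}
For all $k\ge2$ we have $d(3,k,0)=\lceil 9k/5\rceil$.
\label{three}
\end{thm}

For $k=2,3,4,5,6$, Theorem~\ref{main} gives $d(3,k,0)=4,6,8,9,11$, and each of these
numbers equals $\lceil 9k/5\rceil$. Since $d(3,k+5,0)\le d(3,k,0)+9$, the upper bound
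follows for all $k\ge2$. The lower bound is contained in the following lemma.

\begin{lem}
Let $P\in K[x_1,x_2,x_3]$ be a nonzero polynomial of degree $d$ which has order at
least $k$ at each nonzero point of $\{0,1\}^3$. Then $5d\ge9k$.
\end{lem}

\begin{proof}
We may assume that $K$ is algebraically closed and that $\lambda=2k-d$ is positive.
We homogenize and work in $\mathbb P^3$. Consider the six planes $x_i=1$ and
$x_i+x_j=1$, where $i\ne j$. Each of them contains four nonzero vertices of the cube,
no three of which are collinear.

Let $H$ be the equation of one of these planes, and write $P=H^aQ$ with $Q$ not
divisible by $H$. The restriction of $Q$ to the plane is a nonzero form of degree
$d-a$ with order at least $k-a$ at the four vertices. A general conic through these
vertices is irreducible, and $Q$ does not vanish identically on it. B\'ezout's
theorem gives $2(d-a)\ge4(k-a)$, that is, $a\ge\lambda$.

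We may therefore divide $P$ by the $\lambda\,$th power of the product of the six
equations. The quotient $P'$ has degree $d-6\lambda$. Each of the points
$$
(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(1,1,1)
$$
lies on three of the six planes, and $(1,1,0)$ lies on four. So $P'$ has order at
least $k-3\lambda$ at the first four points, and at least $k-4\lambda$ at the fifth.

No four of these five points are coplanar. Hence there is a twisted cubic through
them and through a general sixth point, which we choose so that $P'$ does not vanish
there. Intersecting this curve with $P'=0$, we get
$$
3(d-6\lambda)\ge4(k-3\lambda)+(k-4\lambda).
$$
Thus $3d-5k\ge2\lambda=4k-2d$, which is the required inequality.
\end{proof}

\begin{rem}
In each of the three cases listed after the proof of Theorem~\ref{main}, the number
$n+2k-2-d(n,k,\ell)$ depends only on $n$ and $k-\ell$. This fails at the very next
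value of $k-\ell$. Take $n=3$ and $k-\ell=9$, so that $r=8=N_3$. For $\ell\ge28$ the
number equals $3$ by Theorem~\ref{main}. For $\ell=0$ it equals $2$, because
$d(3,9,0)=17$ by Theorem~\ref{three}.

\medskip

By Lemma~\ref{translate}, finding $d(n,k,0)$ for all $k$ amounts to finding, for each
$\delta$, the first index $r$ at which the chain
$\fa_0\subseteq\fa_1\subseteq\dotsb$ reaches $S$. We have shown that this index is
finite and at least $N_\delta$, and that it equals $N_\delta$ when $\delta\le2$. For
$n=3$ and $\delta\ge2$, Theorem~\ref{three} shows that it equals $5\delta-6$, whereas
$N_\delta=4\delta-4$. For $n\ge4$ and $\delta\ge3$ we have not determined it, and the
Noetherian argument in the proof of Theorem~\ref{slope} gives no explicit upper
bound.
\end{rem}

\end{document}
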